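\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tld}[1]{\widetilde{#1}}
\newcommand{\ovl}[1]{\overline{#1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
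\DeclareMathOperator{\Ind}{Ind}

\title[Decompositions without genericity]{Decompositions of Deligne--Lusztig representations without genericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the reduction mod $p$ of Deligne--Lusztig representations of a reductive group over $\F_p$ whose derived subgroup is simply connected. We assume $p>2h$, where $h+1$ is the Coxeter number, and allow any center.
We give a cancellation-free formula for the reduction, in terms of the $p$-canonical basis, which covers every $0$-generic and every irreducible Deligne--Lusztig representation.
We show that Jantzen's pattern, previously known in the $h$-generic case, holds in the $(h-1)$-generic case and fails in the $(h-2)$-generic case in every irreducible type.
We also remove the depth hypothesis from known results on the ``obvious'' Jordan--H\"older factors.
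\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma=G_0(\F_p)$, where $G_0$ is a reductive $\F_p$-group whose derived subgroup is simply connected.
Most irreducible representations of $\Gamma$ in characteristic $0$ are Deligne--Lusztig representations $R_s(\mu)$, indexed by an element $s$ of the Weyl group $W$ and a weight $\mu$.
In characteristic $p$ the irreducibles are the Serre weights $F(\lambda)$, with $\lambda$ a $p$-restricted weight.
We are interested in the multiplicity of $F(\lambda)$ in the reduction $\ovl{R}_s(\mu)$.
These numbers enter the formulation of the weight part of Serre's conjecture \cite{Her,GHS}.

Write $h+1$ for the Coxeter number, $\eta$ for a lift of the half sum of the positive roots, and $C_0$ for the lowest $p$-alcove (see \S\ref{sec:notation} for all notation).
Jantzen \cite{Jan} expressed the multiplicities through those of the Frobenius kernel when $\mu-\eta$ is $(2h-1)$-deep in $C_0$, and Pillen \cite{Pil} studied weights lying on one wall and far from the others.
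The strongest earlier result that we know of is due to Le, Le Hung, Levin and Morra \cite[Theorem 1.1]{LLHLM}: Jantzen's description holds if $\mu-\eta$ is $h$-deep and the center is connected.
Our aim is to treat the whole alcove.
\emph{We assume throughout that $p>2h$}, which is automatic if an $h$-deep weight exists.

Let $A_0$ be the lowest alcove for the undilated action of the affine Weyl group $W_a$.
We call $(s,\mu)$ \emph{minimal} if
\[
\mu+s(A_0)\subset pA_0 .
\]
(The alcoves inside $pA_0$ form the Brauer complex of \cite{Hum}.)
Every pair with $\mu-\eta\in C_0$ is minimal.
Every irreducible Deligne--Lusztig representation, and every principal series $R_1(\mu)$, comes from a minimal pair (Lemma \ref{lemma:minimal}).

We first determine the depth to which Jantzen's pattern persists.

\begin{thm}\label{thm:pattern}
Let $\lambda$ be $p$-restricted. Suppose that either
\begin{enumerate}
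\item[(a)] $\mu-\eta$ is $(h-1)$-deep in $C_0$; or
\item[(b)] $(s,\mu)$ is minimal and $\lambda$ is $h$-deep in its $p$-alcove.
\end{enumerate}
Then
\begin{equation}\label{eqn:pattern}
[\ovl{R}_s(\mu):F(\lambda)]=\sum_{\substack{\nu\in X^*(T)\\ \mu-\eta+s\pi\nu\in\ovl{C}_0}}[\hZ(\mu+(s\pi-p)\nu+(p-1)\eta):\hL(\lambda)]_{G_1T}.
\end{equation}
This is nonzero if and only if $\lambda=x\cdot(\mu-\eta+s\pi\tld{w}^{-1}(0))$ for some $x\in\tld{W}_1$ and $\tld{w}\in\tld{W}^+$ with $\tld{w}\uparrow\tld{w}_hx$.
In that case, if the center is connected, the only nonzero term in \eqref{eqn:pattern} is the one with $\nu=\tld{w}^{-1}(0)$.
\end{thm}

\begin{rmk}
Thus \cite[Theorem 1.1]{LLHLM} is true as stated with $h-1$ in place of $h$.
It is false with $h-2$ in every irreducible type (Proposition \ref{prop:sharp}).
The optimality of $h$ noted in \cite[Remark 4.3]{LLHLM} concerns a different property, namely that the length of $\ovl{R}_s(\mu)$ is constant.
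\end{rmk}

Closer to the walls, factors of the pattern can disappear or acquire larger multiplicity (Remark \ref{rmk:SL3}).
Our main result describes the reduction there.
Let $\bb_y\in\Z[W_a]$, $y\in W_a$, be the $p$-canonical basis at $v=1$.
We need two families of nonnegative integers which do not depend on $(s,\mu)$.
The first is
\begin{equation}\label{eqn:d}
d(x,\nu)=[\hZ(p\eta):\hL(x\cdot0+p\nu)]_{G_1T}\qquad(x\in\tld{W}_1,\ \nu\in\eta-x(0)+\Z R),
\end{equation}
extended by $0$ to all other $\nu\in X^*(T)$.
These are the multiplicities in Jantzen's pattern.
The second consists of the structure constants $n(x,y,z)$ for the action of $\bb_y$ on simple $G$-modules by wall-crossing functors (Theorem \ref{thm:BR}).
Put $\Xi=p\ovl{A}_0\cap X^*(T)$ and $\phi(\nu)=\mu+s\pi\nu$.
Write $y^{(p)}$ for the $p$-dilation of $y\in W_a$, and put $W_\xi=\{y\in W_a\mid y^{(p)}(\xi)=\xi\}$.

\begin{thm}\label{thm:main}
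Let $(s,\mu)$ be minimal. For $x\in\tld{W}_1$ and $\xi\in\Xi$, define integers $c_{x,\xi}(y)$ by
\begin{equation}\label{eqn:c}
\sum_{y\in W_a}d\bigl(x,\phi^{-1}y^{(p)}(\xi)\bigr)\,y=\sum_{y\in W_a}c_{x,\xi}(y)\,\bb_y .
\end{equation}
Then $c_{x,\xi}(y)\geq0$ for all $y$, and in the Grothendieck group of $\Gamma$
\begin{equation}\label{eqn:main}
\ovl{R}_s(\mu)=\sum_{x\in\tld{W}_1/X^0(T)}\ \sum_{\xi\in\Xi}\ \frac{1}{|W_\xi|}\sum_{y,z}c_{x,\xi}(y)\,n(x,y,z)\,L(z\cdot(\xi-\eta))|_\Gamma .
\end{equation}
Here $y\in W_a$, and $z\in\tld{W}^+$ is such that $z\cdot(\xi-\eta)$ lies in the upper closure of $z\cdot C_0$.
For each $(x,\xi)$, the corresponding summand is the restriction of a $G$-module.
\end{thm}

\begin{rmk}
\begin{enumerate}
\item For arbitrary $(s,\mu)$ there is a formula with signs (Proposition \ref{prop:signed}).
Signs cannot be avoided in that generality, since $\ovl{R}_{(12)}(0)=\St-1$ for $\mathrm{GL}_2$.
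\item We do not claim that the weights $z\cdot(\xi-\eta)$ are $p$-restricted.
Any that are not must be treated with Steinberg's isomorphism $L(\lambda+p\kappa)|_\Gamma\cong(L(\lambda)\otimes L(\pi\kappa))|_\Gamma$ for restricted $\lambda$, repeatedly if necessary.
This introduces no signs.
So we obtain every multiplicity as a sum of nonnegative terms, but outside Theorem \ref{thm:pattern} we do not obtain a closed expression like \eqref{eqn:pattern} in general.
\end{enumerate}
\end{rmk}

Positivity also gives information on the reductions that contain a given Serre weight.
Every restricted $\lambda$ can be written as $x\cdot(\xi-\eta)$, with $x\in\tld{W}_1$ and $\xi\in\Xi$, in such a way that $\lambda$ lies in the upper closure of $x\cdot C_0$.
Let $\cP(\lambda)$ be the set of such pairs $(x,\xi)$.

\begin{thm}\label{thm:obvious}
Let $\lambda$ be $p$-restricted, $(x,\xi)\in\cP(\lambda)$, $s\in W$, and $\mu=\xi-s\pi x^{-1}(\eta)$.
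If $(s,\mu)$ is minimal, then $[\ovl{R}_s(\mu):F(\lambda)]\geq1$.
Equality holds if moreover the center is connected and $R_s(\mu)$ is irreducible.
\end{thm}

No depth is required here, and $\lambda$ may be $p$-singular.
The theorem contains \cite[Theorem 1.3]{LLHLM}, which treats $h$-deep $\lambda$ (see Corollary \ref{cor:obvious}).

\medskip
\noindent\textbf{Strategy.}
The method of \cite{LLHLM} is to separate the indecomposable summands of a projective module $Q_\lambda$.
We work instead with simple characters, continued coherently across the walls.
Jantzen's pattern, written with these continued characters, is valid for all $(s,\mu)$.
This is a form of Jantzen's formula \cite[3.4]{Jan}, and we prove it by a trace computation with dual bases of $\Z[X^*(T)]$ over $\Z[X^*(T)]^W$.
Such traces, and canonical choices of basis, are used for unipotent characters by Bezrukavnikov, Finkelberg, Kazhdan and Morton-Ferguson \cite{BFKM}.
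Part (a) of Theorem \ref{thm:pattern} follows at once.

Terms that have crossed a wall are only virtual characters.
The new point is that, for minimal $(s,\mu)$, they become effective when grouped by linkage class.
By Riche--Williamson \cite{RW}, the numbers $d(x,-)$ are the coefficients of one $p$-canonical basis element.
Grouping by linkage class restricts this element to cosets of the $p$-dilated affine Weyl group, and a theorem of Hazi \cite{Haz} shows that the result is again positive in the $p$-canonical basis.
By Bezrukavnikov--Riche \cite{BR}, such elements act on $G$-modules by exact functors.
This gives lower bounds for multiplicities, and $Q_\lambda$ gives upper bounds.
The two agree in Theorem \ref{thm:pattern}(b) and in the last assertion of Theorem \ref{thm:obvious}.

\subsection{Notation}\label{sec:notation}
We mostly follow \cite{LLHLM}.
Let $G=G_0\otimes\ovl{\F}_p$, with a rational Borel subgroup and a rational maximal torus $T$ inside it.
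We assume $G\neq T$.
\begin{itemize}
\item $X=X^*(T)$ contains the roots $R\supset R^+\supset\Delta$, the restricted weights $X_1(T)$, and the weights $X^0(T)$ orthogonal to all coroots.
Frobenius acts on $X$ as $p\pi^{-1}$.
We fix a $\pi$-invariant $\eta\in X$ with $\langle\eta,\alpha^\vee\rangle=1$ for $\alpha\in\Delta$.
\item For $v\in X\otimes\R$ put $h_v=\max_{\alpha\in R}\langle v,\alpha^\vee\rangle$, and let $h=h_\eta$.
We fix a Euclidean norm $|\cdot|$ invariant under $W$ and $\pi$.
\item $\tld{W}=X\rtimes W\supset W_a=\Z R\rtimes W$ acts on $X\otimes\R$ by affine maps.
An \emph{affine root} is a function $\langle-,\alpha^\vee\rangle+n$ with $\alpha\in R$ and $n\in\Z$.
The alcove $A_0$ is given by $0<\langle v,\alpha^\vee\rangle<1$ for $\alpha\in R^+$, and $\Omega\subset\tld{W}$ is its stabilizer.
\item $\tld{W}^+$ (resp.\ $\tld{W}_1$) consists of the $x$ such that $x(A_0)$ is dominant (resp.\ restricted).
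The element $\tld{w}_h=w_0t_{-\eta}$ satisfies $\tld{w}_h\tld{W}_1=\tld{W}_1$.
We fix representatives $\cX$ for $\tld{W}_1/X^0(T)$; there are $|W|$ of them.
\item For $y=t_\nu w$ put $y^{(p)}=t_{p\nu}w$ and $y\cdot\lambda=y^{(p)}(\lambda+\eta)-\eta$.
Put $C_0=pA_0-\eta$.
For $\xi\in\Xi$, let $W^\xi$ be the set of shortest representatives for $W_a/W_\xi$.
\item A weight $\lambda$ is $m$-deep in $C_0$ if $m<\langle\lambda+\eta,\alpha^\vee\rangle<p-m$ for all $\alpha\in R^+$.
Depth in other $p$-alcoves is defined through the dot action.
\item The Bruhat order $\leq$, the order $\uparrow$, and upper closures are as in \cite[II.6]{RAGS}.
Elements of different $W_a$-cosets of $\tld{W}$ are incomparable.
The two orders agree on $\tld{W}^+$ \cite[Theorem 4.3]{Wan}.
\item $W(\lambda)$ is the virtual $G$-module given by Weyl's formula, and $L(\lambda)$ is the simple $G$-module.
$\hZ(\lambda)$ and $\hL(\lambda)$ are the baby Verma and simple $G_1T$-modules of highest weight $\lambda$.
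\item For $\lambda\in X_1(T)$, the module $F(\lambda)=L(\lambda)|_\Gamma$ is simple, and determines $\lambda$ exactly modulo $(p-\pi)X^0(T)$.
\item $R_s(\mu)=\sgn(s)R_{T_s}^{\theta(s,\mu)}$ is as in \cite[3.1]{Jan} and \cite[\S3]{LLHLM}.
The map $\mu\mapsto\theta(s,\mu)$ identifies $X/(p-s\pi)X$ with the character group of $T_s(\F_p)$.
We always write $\phi=t_\mu s\pi$.
\end{itemize}

\section{Lemmata}

The map $\frac1p\phi$ is a contraction, so there is a unique $a\in X\otimes\R$ with $\phi(a)=pa$.
We call $a$ the \emph{fixed point} of $(s,\mu)$.
For $y\in\tld{W}$, replacing $\phi$ by $y^{(p)}\phi y^{-1}$ does not change $R_s(\mu)$ \cite[Lemma 4.2]{Her}, and it replaces $a$ by $y(a)$.
We call $(s,\mu)$ \emph{nonsingular} if no affine root vanishes at $a$.
This is the nonsingularity of $\theta(s,\mu)$ in the sense of \cite[5.15]{DL}.
It holds if $R_s(\mu)$ is irreducible \cite[5.18, 6.8]{DL}.

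\begin{lemma}\label{lemma:minimal}
\begin{enumerate}
\item If $\mu-\eta\in C_0$, then $(s,\mu)$ is minimal.
\item If $(s,\mu)$ is minimal, then $\mu\in\Xi$ and $a\in\ovl{A}_0$.
If $\phi(\ovl{A}_0)\subset pA_0$, then $a\in A_0$.
\item If $(s,\mu)$ is nonsingular or $s=1$, then $R_s(\mu)=R_{s'}(\mu')$ for a minimal pair $(s',\mu')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Minimality means $\phi(A_0)\subset pA_0$, since $\pi(A_0)=A_0$.
For any alcove $A$, an alcove that meets $pA$ is contained in $pA$.
This gives (1), as $\mu$ is in the closure of $\phi(A_0)$.
In (2), the contraction $\frac1p\phi$ preserves $\ovl{A}_0$, so its fixed point lies in $\frac1p\phi(\ovl{A}_0)$.

For (3) it suffices to find an alcove $A$ such that $\phi(A)$ meets $pA$, and then to conjugate by $y\in W_a$ with $y(A)=A_0$.
In the nonsingular case take the alcove containing $a$.
If $s=1$, take the alcove containing $a+\epsilon\eta$ for all small $\epsilon>0$, and use $\phi(a+\epsilon\eta)=p(a+\frac{\epsilon}{p}\eta)$.
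\end{proof}

If $r$ is the reflection in the zero set of $f=\langle-,\alpha^\vee\rangle+n$, then $r(v)=v-f(v)\alpha$.
Hence, for all $u,v\in X\otimes\R$,
\begin{equation}\label{eqn:reflection}
|r(v)-u|^2-|v-u|^2=|\alpha|^2f(u)f(v).
\end{equation}

\begin{lemma}\label{lemma:distance}
Let $\xi\in\Xi$ and $1\neq y\in W^\xi$.
There are $n\geq1$, constants $c_j>0$, and affine roots $f_j,g_j$ $(1\leq j\leq n)$ such that $f_j>0$ on $A_0$, $g_j(\xi/p)\geq1/p$, and
\[
|y(v)-u|^2-|v-u|^2=\sum_{j=1}^nc_jf_j(u)g_j(v)\qquad\text{for all }u,v.
\]
\end{lemma}
\begin{proof}
Take a reduced expression $y=r_1\cdots r_n$, and let $f_j$ be the simple affine root of $r_j$.
Put $g_j=f_j\circ r_{j+1}\cdots r_n$.
The identity follows by summing \eqref{eqn:reflection}.
As the expression is reduced, $g_j>0$ on $A_0$, so $pg_j(\xi/p)$ is a nonnegative integer.
If it were $0$, the reflection $r$ attached to $g_j$ would lie in $W_\xi$.
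This is impossible because $yr<y$.
\end{proof}

For $x\in\tld{W}_1$ put $\nu_x=x^{-1}(\eta)$ and
\begin{equation}\label{eqn:Sigma}
\Sigma_x=\{\tld{w}^{-1}(0)\mid\tld{w}\in\tld{W}^+,\ \tld{w}\uparrow\tld{w}_hx\}=\{z(0)\mid z\leq x^{-1}t_\eta\}.
\end{equation}
The two sets agree because $t_{-\eta}x=w_0\tld{w}_hx$ is the longest element of $W\tld{w}_hx$.
Note that $\nu_x\in\Sigma_x\subset\eta-x(0)+\Z R$.

\begin{lemma}\label{lemma:Sigma}
Let $x\in\tld{W}_1$, $\nu\in\Sigma_x$ and $v\in\ovl{A}_0$.
\begin{enumerate}
\item $h_{\nu-v}\leq h$. If $R$ is irreducible and $h_\nu=h$, then $x$ is a translation by an element of $X^0(T)$.
\item $|\nu-v|\leq|\nu_x-v|$.
\item If $x'\in\tld{W}_1$ and $x'\uparrow x$, then $\nu\in\Sigma_{x'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\nu=\tld{w}^{-1}(0)$ as in \eqref{eqn:Sigma}.
Then $\tld{w}(v)$ is the dominant $W$-conjugate of $v-\nu$.
Also $\tld{w}_hx(v)-\tld{w}(v)\in\R_{\geq0}R^+$, and $\eta-\tld{w}_hx(v)$ is dominant.
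So for the highest coroot $\beta^\vee$ of any component,
\[
\langle\tld{w}(v),\beta^\vee\rangle\leq\langle\tld{w}_hx(v),\beta^\vee\rangle\leq\langle\eta,\beta^\vee\rangle\leq h.
\]
If $R$ is irreducible, equality at $v=0$ forces $\eta-\tld{w}_hx(0)\in X^0(T)$, that is, $x(0)\in X^0(T)$.
As $x(A_0)$ is dominant, $x$ is then a translation.
This proves (1).

If $r$ is a reflection and $z<rz$, then $A_0$ and $z(A_0)$ lie on the same side of its hyperplane.
So $|z(0)-v|\leq|rz(0)-v|$ by \eqref{eqn:reflection}, which gives (2).
Part (3) holds because left multiplication by $\tld{w}_h$ reverses $\uparrow$.
\end{proof}

The next lemma is a variant of \cite[Lemma 2.9]{LLHLM}.

\begin{lemma}\label{lemma:center}
Suppose that the center of $G$ is connected, and let $\lambda\in X_1(T)$.
At most one $(x,\xi)\in\cP(\lambda)$ satisfies $\xi\in\phi(\Sigma_x)+\Z R$.
\end{lemma}
\begin{proof}
For such a pair, $\lambda\equiv px(0)+\xi-\eta\equiv\mu+(p-\pi)x(0)$ modulo $\Z R$.
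The group $X/\Z R$ is torsion-free and $\pi$ has finite order, so $p-\pi$ is injective on $X/\Z R$.
Thus $xW_a$ is determined.
Since $\lambda$ lies in the upper closure of exactly one $p$-alcove, $x$ and $\xi$ are determined.
\end{proof}

\section{Ingredients}

We state here the results that we quote.
For $x\in\tld{W}^+$ write $\ch L(x\cdot0)=\sum_za_{z,x}\ch W(z\cdot0)$ with $z\in\tld{W}^+\cap xW_a$, and define
\[
\cL_x(\xi)=\sum_za_{z,x}\ch W(z\cdot(\xi-\eta))\qquad\text{for every }\xi\in X.
\]
The translation principle \cite[II.7.11, II.7.15]{RAGS} says that for $\xi\in\Xi$,
\begin{equation}\label{eqn:translation}
\cL_x(\xi)=\begin{cases}\ch L(x\cdot(\xi-\eta))&\text{if $x\cdot(\xi-\eta)$ is in the upper closure of $x\cdot C_0$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

Let $\bb_y=\sum_z\bb_y(z)z$ be the specialization at $v=1$ of the $p$-canonical basis of $W_a$ used in \cite{RW,BR}.
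For $\omega\in\Omega$ put $\bb_{y\omega}=\bb_y\omega$.
We use the following standard properties \cite{JW}.
\begin{itemize}
\item $\bb_y(y)=1$, and $\bb_y(z)$ is positive if $z\leq y$ and zero otherwise.
\item $\bb_{y^{-1}}(z^{-1})=\bb_y(z)$, and $r\bb_y=\bb_y$ if $r$ is a simple reflection with $ry<y$.
\item The basis depends only on $p$ and the affine Cartan matrix.
So $\delta\bb_y\delta^{-1}=\bb_{\delta y\delta^{-1}}$ if $\delta\in\tld{W}\rtimes\langle\pi\rangle$ stabilizes $A_0$.
\end{itemize}
The next three theorems depend only on the derived group and are compatible with products, so they reduce to the simply connected almost simple case.

\begin{thm}[Riche--Williamson]\label{thm:RW}
For $x\in\tld{W}_1$ and $z\in xW_a$, we have $[\hZ(z\cdot0):\hL(x\cdot0)]_{G_1T}=\bb_{t_{-\eta}x}(t_{-\eta}z)$.
\end{thm}

This is the main theorem of \cite[\S1.4]{RW}, with the periodic basis written in terms of the spherical one as in \cite[\S\S1.5--1.6]{RW}.
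The hypothesis there is exactly $p>2h$.
Taking $z=t_{\eta-\nu}$ gives $d(x,\nu)=\bb_{t_{-\eta}x}(t_{-\nu})$.
As $\bb_{t_{-\eta}x}$ is left $W$-invariant, inversion gives
\begin{equation}\label{eqn:db}
d(x,z(0))=\bb_{x^{-1}t_\eta}(z)\qquad\text{for all }z\in\tld{W}.
\end{equation}
In particular $d(x,-)$ has support $\Sigma_x$, and $d(x,\nu_x)=1$.

\begin{thm}[Bezrukavnikov--Riche]\label{thm:BR}
For $x\in\tld{W}^+$ and $y\in W_a$ there are integers $n(x,y,z)\geq0$, indexed by $z\in\tld{W}^+$ and zero unless $z\in xW_a$, such that
\[
\sum_{y'\in W_a}\bb_y(y')\,\cL_x(y'^{(p)}(\xi))=\sum_zn(x,y,z)\,\cL_z(\xi)\qquad\text{for all }\xi\in X.
\]
\end{thm}
\begin{proof}
By \cite{BR}, the Hecke category acts on the right on the principal block of $G$, and its generators act by the wall-crossing functors.
The wall-crossing functor of a simple reflection $r$ sends $\ch W(z\cdot0)$ to $\ch W(z\cdot0)+\ch W(zr\cdot0)$.
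So the indecomposable object indexed by $y$ gives an exact functor $\Theta_y$ which acts on characters through $\bb_y$.
For $x\in W_a$, put $n(x,y,z)=[\Theta_yL(x\cdot0):L(z\cdot0)]$.
The identity then holds for $\xi=\eta$.
Both sides are combinations of the $\ch W(z\cdot(\xi-\eta))$, $z\in\tld{W}^+\cap W_a$, with coefficients independent of $\xi$.
These characters are linearly independent for $\xi=\eta$, so the identity holds for all $\xi$.
The general case follows from $\cL_{x\omega}(\xi)=\cL_x(\omega^{(p)}\xi)$ and $\omega\bb_y\omega^{-1}=\bb_{\omega y\omega^{-1}}$ for $\omega\in\Omega$.
\end{proof}

The set $M=\{z\in W_a\mid z(A_0)\subset pA_0\}$ consists of the shortest representatives for $W_a^{(p)}\backslash W_a$.
We extend $y\mapsto y^{(p)}$ linearly to $\Z[W_a]$.

\begin{thm}[Hazi]\label{thm:Hazi}
Let $z\in M$ and $y\in W_a$, and write $z\,\bb_y=\sum_{z'\in M}\mathbf{h}_{z'}^{(p)}z'$ with $\mathbf{h}_{z'}\in\Z[W_a]$.
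Then each $\mathbf{h}_{z'}$ is a nonnegative integral combination of the $p$-canonical basis.
\end{thm}

This is the numerical content of the first theorem in the introduction of \cite{Haz}, valid for $p>2$ (and $p>3$ in type $G_2$).
That theorem gives a functor from the Hecke category to $M\times M$ matrices over a Hecke category whose indecomposable objects again give the $p$-canonical basis.
The $(z,z')$ entry of the image of the object indexed by $y$ has class $\mathbf{h}_{z'}$.
The second theorem there records the row $z=1$; we need all the rows.

From \cite[7.3, 7.14.1]{DL} we use, with $\St$ the Steinberg character,
\begin{equation}\label{eqn:DL}
\St\cdot R_s(\mu)=\Ind_{T_s(\F_p)}^\Gamma\theta(s,\mu),\qquad1=\frac1{|W|}\sum_{w\in W}\sgn(w)R_w(0).
\end{equation}
Finally, we use the following result of \cite{Cha,Jan}, in the form of \cite[Proposition 3.1 and Theorem 3.2]{LLHLM}.

\begin{thm}[Chastkofsky, Jantzen]\label{thm:Q}
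For $\lambda\in X_1(T)$ there is a projective $\Gamma$-module $Q_\lambda$, having the projective cover of $F(\lambda)$ as a summand, such that
\[
\dim\Hom_\Gamma(Q_\lambda,\ovl{R}_s(\mu))=\sum_{\nu\in X}[\hZ(\phi(\nu)-p\nu+(p-1)\eta):\hL(\lambda)]_{G_1T}.
\]
\end{thm}

For $\lambda\in X_1(T)$, the multiplicity $[\hZ(\kappa+(p-1)\eta):\hL(\lambda)]_{G_1T}$ depends only on the $W$-orbit of $\kappa$ \cite[II.9.16(5)]{RAGS}.

\section{Decompositions of Deligne--Lusztig representations}

Let $\Lambda=\Q[X]$, and let $f\mapsto f^{(p)}$ be the endomorphism $e^\nu\mapsto e^{p\nu}$.
Put $\sA(f)=\sum_w\sgn(w)w(f)$, $D=\sA(e^\eta)$ and $\chi(f)=\sA(f)/D$.
Then
\[
\ch W(\xi-\eta)=\chi(e^\xi),\qquad\ch\hZ(\xi+(p-1)\eta)=e^\xi D^{(p)}/D.
\]
For $x\in\tld{W}_1$ put
\[
b_x=\sum_\nu d(x,\nu)e^\nu,\qquad\ell_x=\sum_{z=wt_\kappa}a_{z,x}\sgn(w)e^\kappa ,
\]
so that $\cL_x(\xi)=\chi(e^\xi\ell_x^{(p)})$.
These elements are supported on $\eta-x(0)+\Z R$ and $x(0)+\Z R$, respectively.
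Note that $d(t_\kappa x,\nu-\kappa)=d(x,\nu)$ for $\kappa\in X^0(T)$.

\begin{lemma}\label{lemma:dual}
\begin{enumerate}
\item The $b_x$ with $x\in\cX$ form a basis of $\Lambda$ over $\Lambda^W$, and $f=\sum_{x\in\cX}b_x\chi(\ell_xf)$ for all $f\in\Lambda$.
\item For $\xi\in\Xi$, $\nu\in X$ and $\lambda\in X_1(T)$,
\[
[\hZ(\xi-p\nu+(p-1)\eta):\hL(\lambda)]_{G_1T}=\sum_{x\,:\,(x,\xi)\in\cP(\lambda)}d(x,\nu).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By the linkage principle \cite[II.9.15]{RAGS}, the composition factors of $\hZ(p\eta)$ are among the pairwise distinct modules $\hL(z\cdot0)$ with $z\in t_\eta W_a$.
Each such $z$ is uniquely $t_\nu x$ with $x\in\cX$.
So \eqref{eqn:d} gives $\ch\hZ(p\eta)=\sum_{x\in\cX}b_x^{(p)}\cL_x(\eta)$, that is,
\[
e^\eta D^{(p)}=\sum_{w\in W}\sgn(w)e^{w\eta}\Bigl(\sum_{x\in\cX}b_x\,w(\ell_x)\Bigr)^{(p)}.
\]
The term indexed by $w$ is supported on $w\eta+p\eta+p\Z R$.
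These cosets are disjoint because $\eta\in pA_0$.
Therefore
\begin{equation}\label{eqn:orth}
\sum_{x\in\cX}b_x\,w(\ell_x)=\begin{cases}D&\text{if }w=1,\\0&\text{otherwise.}\end{cases}
\end{equation}
This gives the formula in (1).
So the $|W|$ elements $b_x$ generate a module of rank $|W|$ over the domain $\Lambda^W$, and hence are a basis.

Equation \eqref{eqn:orth} also gives $\ch\hZ(\xi+(p-1)\eta)=\sum_{x\in\cX}b_x^{(p)}\cL_x(\xi)$ for every $\xi$.
For $\xi\in\Xi$, use \eqref{eqn:translation} and take the multiplicity of $\hL(\lambda+p\nu)$ to obtain (2).
\end{proof}

\begin{prop}\label{prop:signed}
For every $(s,\mu)\in W\times X$,
\[
\ovl{R}_s(\mu)=\sum_{x\in\cX}\sum_{\nu\in\Sigma_x}d(x,\nu)\,\cL_x(\phi(\nu))|_\Gamma .
\]
\end{prop}
\begin{proof}
For $g\in\Lambda$ put $J(g)=\sum_{x\in\cX}\chi\bigl(g\cdot s\pi(b_x)\cdot\ell_x^{(p)}\bigr)$.
The map $J$ is $\Lambda^W$-linear, and the right hand side above is $J(e^\mu)|_\Gamma$.
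Let $I_w(g)$ be the sum of the coefficients of $g$ on $(p-w\pi)X$, which is the average of $g$ over $T_w(\F_p)$.
View $f\in\Lambda^W$ as a Brauer character, and let $I(f)$ be the average of $\St\cdot f$ over $\Gamma$.
By \eqref{eqn:DL},
\[
I(f)=\frac1{|W|}\sum_w\sgn(w)I_w(f),
\]
and the average of $\St\cdot R_s(\mu)\cdot f$ is $I_s(e^\mu f)$.
The character $\St$ is nonzero exactly on the semisimple classes, and the functions $f$ span the class functions on these.
So it suffices to prove
\begin{equation}\label{eqn:trace}
I(J(g))=I_s(g)\qquad\text{for all }g\in\Lambda.
\end{equation}

Let $\sC\colon\Lambda\to\Lambda$ send $e^{p\nu}$ to $e^\nu$, and $e^\kappa$ to $0$ for $\kappa\notin pX$.
It commutes with $W$, and $\sC(m\ell^{(p)})=\sC(m)\ell$.
Define $B_{g,w}(m)=\sC(g\cdot w\pi(m))$.
Let $\Lambda_r$ be the span of the $e^\nu$ with $|\nu|\leq r$.
There is a constant $c$ with $B_{g,w}(\Lambda_r)\subset\Lambda_{r/p+c}$ for all $r$.
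So for $r_0$ large, $B_{g,w}$ is locally nilpotent on $\Lambda/\Lambda_{r_0}$.
It therefore has the same trace on all finite dimensional stable subspaces containing $\Lambda_{r_0}$, and we call this number $\tr B_{g,w}$.
For fixed $c'$ and large $r$, any subspace between $\Lambda_{r-c'}$ and $\Lambda_{r+c'}$ is stable.
The map $\chi$, and multiplication by a fixed element, increase $r$ by a bounded amount.
By Lemma \ref{lemma:dual}(1) we may thus compute traces on $\bigoplus_xb_x\Lambda_r^W$.
Similarly, traces on anti-invariants may be computed on $D\Lambda_r^W$.

The basis $e^\nu$ shows that $\tr B_{g,w}=I_w(g)$.
Hence, for $f\in\Lambda^W$, the number $I(f)$ is the trace of $m\mapsto\frac1{|W|}\sC(f\cdot\sA(\pi m))$.
This operator has image in the anti-invariants $D\Lambda^W$.
As $\pi D=D$, it follows that $I(f)$ is the trace on $\Lambda^W$ of
\[
\psi\longmapsto\sC(fD\,\pi(\psi))/D.
\]
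Now take $f=J(g)$.
Since $\pi(\psi)=s\pi(\psi)$ is $W$-invariant, this operator sends $\psi$ to
\[
\frac1D\sum_{x\in\cX}\sC\sA\bigl(g\cdot s\pi(b_x\psi)\cdot\ell_x^{(p)}\bigr)=\sum_{x\in\cX}\chi\bigl(\ell_xB_{g,s}(b_x\psi)\bigr).
\]
By Lemma \ref{lemma:dual}(1), this is the sum of the diagonal blocks of $B_{g,s}$ on $\Lambda=\bigoplus_xb_x\Lambda^W$.
Its trace is $\tr B_{g,s}=I_s(g)$, which proves \eqref{eqn:trace}.
\end{proof}

We now group the terms by linkage class. For $x\in\tld{W}_1$ and $\xi\in\Xi$ put
\[
J_{x,\xi}=\sum_{y\in W^\xi}d\bigl(x,\phi^{-1}y^{(p)}(\xi)\bigr)\,\cL_x(y^{(p)}(\xi)).
\]
As $\Xi$ is a fundamental domain for $W_a^{(p)}$ acting on $X$, Proposition \ref{prop:signed} reads
\begin{equation}\label{eqn:pieces}
\ovl{R}_s(\mu)=\sum_{x\in\cX}\sum_{\xi\in\Xi}J_{x,\xi}|_\Gamma .
\end{equation}
For $\kappa\in X^0(T)$, replacing $(x,\xi)$ by $(t_\kappa x,\xi-\pi\kappa)$ does not change $J_{x,\xi}|_\Gamma$, and it adds $(p-\pi)\kappa$ to $x\cdot(\xi-\eta)$.
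Consequently:
\begin{equation}\label{eqn:twist}
\begin{minipage}{0.85\textwidth}
$\cP(\lambda)$ meets exactly once each $X^0(T)$-orbit of pairs $(x,\xi)\in\tld{W}_1\times\Xi$ for which $\cL_x(\xi)|_\Gamma=F(\lambda)$, and it meets no other orbit.
\end{minipage}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathbf{h}$ be the left hand side of \eqref{eqn:c}.
To prove that $c_{x,\xi}\geq0$, we may assume $\mathbf{h}\neq0$.
In $\tld{W}\rtimes\langle\pi\rangle$, write $\phi=z\delta$ with $z\in W_a$ and $\delta(A_0)=A_0$.
Minimality says precisely that $z\in M$.
Write $x^{-1}t_\eta=u\omega$ with $u\in W_a$ and $\omega\in\Omega$.
By Theorem \ref{thm:Hazi},
\[
\phi\,\bb_{x^{-1}t_\eta}=z\,\bb_{\delta u\delta^{-1}}\,\delta\omega=\sum_{z'\in M}\mathbf{h}_{z'}^{(p)}z'\delta\omega,
\]
where each $\mathbf{h}_{z'}$ is a nonnegative combination of the $p$-canonical basis.
By \eqref{eqn:db}, the coefficient of $y$ in $\mathbf{h}_{z'}$ is
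\[
\bb_{x^{-1}t_\eta}\bigl(\phi^{-1}y^{(p)}z'\delta\omega\bigr)=d\bigl(x,\phi^{-1}y^{(p)}(z'\delta\omega(0))\bigr).
\]
So it suffices to find $z'\in M$ with $z'\delta\omega(0)=\xi$, for then $\mathbf{h}=\mathbf{h}_{z'}$.

As $\mathbf{h}\neq0$, we have $\xi\in\phi(\Sigma_x)+\Z R=\delta\omega(0)+\Z R$.
Hence $\xi=z'\delta\omega(0)$ for some $z'\in W_a$, and $\xi$ is in the closure of $z'(A_0)$.
The stabilizer of $\xi$ for the undilated action of $W_a$ is transitive on the alcoves whose closure contains $\xi$.
One of these alcoves lies in $pA_0$, because $\xi\in p\ovl{A}_0$.
So we may take $z'\in M$, and $c_{x,\xi}\geq0$ follows.

By Theorem \ref{thm:BR},
\[
|W_\xi|\,J_{x,\xi}=\sum_{y\in W_a}d\bigl(x,\phi^{-1}y^{(p)}(\xi)\bigr)\cL_x(y^{(p)}(\xi))=\sum_{y,z}c_{x,\xi}(y)\,n(x,y,z)\,\cL_z(\xi).
\]
With \eqref{eqn:translation} and \eqref{eqn:pieces}, this gives \eqref{eqn:main}.
It also shows that the virtual character $J_{x,\xi}$ has nonnegative coefficients in the basis of simple characters, so it is the character of a $G$-module.
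\end{proof}

Call $(x,\xi)$ \emph{isolated} if $y^{(p)}(\xi)\notin\phi(\Sigma_x)$ for all $1\neq y\in W^\xi$.

\begin{cor}\label{cor:bounds}
If $(s,\mu)$ is minimal and $\lambda\in X_1(T)$, then
\[
\sum_{\substack{(x,\xi)\in\cP(\lambda)\\ \mathrm{isolated}}}d(x,\phi^{-1}(\xi))\ \leq\ [\ovl{R}_s(\mu):F(\lambda)]\ \leq\sum_{(x,\xi)\in\cP(\lambda)}\ \sum_{y\in W^\xi}d\bigl(x,y^{-1}\phi^{-1}y^{(p)}(\xi)\bigr).
\]
\end{cor}
\begin{proof}
For an isolated pair, $J_{x,\xi}=d(x,\phi^{-1}(\xi))\cL_x(\xi)$.
All other terms of \eqref{eqn:pieces} are effective by Theorem \ref{thm:main}.
With \eqref{eqn:twist}, this gives the first inequality.

As $\ovl{R}_s(\mu)$ is effective, $[\ovl{R}_s(\mu):F(\lambda)]$ is at most the sum in Theorem \ref{thm:Q}.
Each $\nu\in X$ satisfies $\phi(\nu)=y^{(p)}(\xi)$ for unique $\xi\in\Xi$ and $y\in W^\xi$.
Then $\phi(\nu)-p\nu$ is $W$-conjugate to $\xi-py^{-1}(\nu)$.
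By Lemma \ref{lemma:dual}(2), the term indexed by $\nu$ is the sum of the $d(x,y^{-1}(\nu))$ over all $x$ with $(x,\xi)\in\cP(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pattern}]
By Lemma \ref{lemma:dual}(2), the right hand side of \eqref{eqn:pattern} equals
\[
m(\lambda)=\sum_{(x,\xi)\in\cP(\lambda)}d(x,\phi^{-1}(\xi)).
\]
In case (a), we have $h\leq\langle\mu,\alpha^\vee\rangle\leq p-h$ for $\alpha\in R^+$.
So $\phi(\Sigma_x)\subset\Xi$ for all $x$, by Lemma \ref{lemma:Sigma}(1).
Then \eqref{eqn:pattern} follows from Proposition \ref{prop:signed}, \eqref{eqn:translation} and \eqref{eqn:twist}.

In case (b), suppose that $\nu\in\Sigma_x$ and that $\phi(\nu)-\eta$ is $h$-deep in its $p$-alcove.
Since $h_{\phi(\nu)-\mu}\leq h$, this $p$-alcove contains $\mu-\eta\in\ovl{C}_0$.
Hence $\phi(\nu)\in pA_0$.
In particular every pair in $\cP(\lambda)$ is isolated, and the lower bound in Corollary \ref{cor:bounds} is $m(\lambda)$.

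Now consider a nonzero term of the upper bound, and put $\phi'=(y^{(p)})^{-1}\phi y$.
Then $\xi=\phi'(\nu)$ for some $\nu\in\Sigma_x$.
As $\xi-\eta$ is $h$-deep in $C_0$, Lemma \ref{lemma:Sigma}(1) gives $\phi'(\ovl{A}_0)\subset pA_0$.
By Lemma \ref{lemma:minimal}(2), $y^{-1}(a)\in A_0$ and $a\in\ovl{A}_0$.
So $y=1$, and the upper bound is also $m(\lambda)$.

If $m(\lambda)\neq0$, then $\lambda$ has the stated form by \eqref{eqn:Sigma}.
Conversely, let $\lambda=x\cdot(\xi-\eta)$ with $\xi=\phi(\nu)$ and $\nu\in\Sigma_x$.
We saw that $\xi\in\Xi$ in both cases.
If $\lambda$ is not in the upper closure of $x\cdot C_0$, reflect this alcove downwards in a hyperplane through $\lambda$, and repeat.
We reach $x'\uparrow x$ such that $x'\cdot(\xi-\eta)=\lambda$ is in the upper closure of $x'\cdot C_0$.
As $\lambda$ is restricted, $(x',\xi)\in\cP(\lambda)$.
By Lemma \ref{lemma:Sigma}(3), $d(x',\nu)\neq0$.
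So the term of \eqref{eqn:pattern} indexed by $\nu$ is nonzero.
If the center is connected, it is the only nonzero term by Lemma \ref{lemma:center}.
\end{proof}

\begin{prop}\label{prop:sharp}
Suppose that $R$ is irreducible and $p\geq h(h+3)$.
There are $s$, $\mu$ and $\lambda$, with $\mu-\eta$ being $(h-2)$-deep in $C_0$, for which \eqref{eqn:pattern} fails.
\end{prop}
\begin{proof}
Let $\beta^\vee$ be the highest coroot and $\alpha$ a short simple root (any simple root if $R$ is simply laced).
Choose $s$ with $s\beta=-\alpha$.
Choose $\mu$ with $\langle\mu,\alpha^\vee\rangle=h-1$ and $\langle\mu,\gamma^\vee\rangle=h+2$ for the other simple roots $\gamma$.
Then $\langle\mu,\beta^\vee\rangle\leq p-h$, so $\mu-\eta$ is $(h-2)$-deep.

Take $1\in\cX$, and let $x\in\cX$, $\nu\in\Sigma_x$ and $\xi=\phi(\nu)$.
By Lemma \ref{lemma:Sigma}(1), we have $\langle\xi,\beta^\vee\rangle\leq p$, $\langle\xi,\gamma^\vee\rangle\geq2$ and $\langle\xi,\alpha^\vee\rangle\geq-1$.
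So if $\xi\notin\Xi$, then $\langle\xi,\alpha^\vee\rangle=-1$ and $h_\nu=h$, whence $x=1$.
In this case $\cL_1(\xi)=-\ch W(\xi+\alpha-\eta)$.
The weight $\xi+\alpha-\eta$ is dominant, since $\langle\alpha,\gamma^\vee\rangle\geq-1$.

Thus every term of Proposition \ref{prop:signed} with $\xi\notin\Xi$ has negative dimension.
There is such a term, namely $x=1$ and $\nu=\eta$.
The terms with $\xi\in\Xi$ add up to the class predicted by \eqref{eqn:pattern}, whose dimension is therefore too large.
\end{proof}

\begin{rmk}\label{rmk:SL3}
Let $G_0=\mathrm{SL}_3$, and let $r_0=\tld{w}_h$ be the affine simple reflection, so that $\tld{W}_1=\Omega\sqcup r_0\Omega$.
For $\omega\in\Omega$, put $v=\omega^{-1}(0)$ and $r_v=\omega^{-1}r_0\omega$.
Then $b_{r_0\omega}=e^v$ and $b_\omega=e^v+e^{r_v(v)}$.
Let $(s,\mu)$ be minimal and put $\xi=\phi(v)\in\Xi$.
If $\phi(r_v(v))\in\Xi$, the three terms attached to $v$ are evaluated by \eqref{eqn:translation}.
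Otherwise $\phi(r_v(v))=r^{(p)}(\xi)$ for a simple reflection $r$ of $W_a$, and
\[
J_{\omega,\xi}=\cL_\omega(\xi)+\cL_\omega(r^{(p)}\xi)=\begin{cases}0&\text{if }r\neq r_v,\\2\cL_\omega(\xi)+\cL_{r_0\omega}(\xi)&\text{if }r=r_v.\end{cases}
\]
Both cases occur with $v=0$ and $\mu-\eta\in C_0$.
So near the walls the right hand side of \eqref{eqn:pattern} can be too large or too small.
\end{rmk}

\section{Deligne--Lusztig reductions containing a given Serre weight}

We prove Theorem \ref{thm:obvious}, with irreducibility weakened to nonsingularity.

\begin{thm}\label{thm:obvious2}
Let $\lambda\in X_1(T)$ and $(x,\xi)\in\cP(\lambda)$.
Suppose that $(s,\mu)$ is minimal and $\phi(\nu_x)=\xi$.
Then $[\ovl{R}_s(\mu):F(\lambda)]\geq1$.
Equality holds if the center is connected and $(s,\mu)$ is nonsingular.
\end{thm}
\begin{proof}
Let $1\neq y\in W^\xi$ and put $\nu=\phi^{-1}y^{(p)}(\xi)$.
Let $c_j,f_j,g_j$ be as in Lemma \ref{lemma:distance}.
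Since $\phi$ is an isometry and $y^{(p)}(\xi)=p\,y(\xi/p)$, for every $u\in A_0$ we have
\begin{equation}\label{eqn:gain}
|\nu-u|^2-|\nu_x-u|^2=|y^{(p)}(\xi)-\phi(u)|^2-|\xi-\phi(u)|^2=p^2\sum_jc_jf_j(\phi(u)/p)\,g_j(\xi/p).
\end{equation}
This is positive, because $\phi(u)/p\in A_0$.
By Lemma \ref{lemma:Sigma}(2), $\nu\notin\Sigma_x$.
So $(x,\xi)$ is isolated, and the first assertion follows from Corollary \ref{cor:bounds} and $d(x,\nu_x)=1$.

Now assume that the center is connected and $(s,\mu)$ is nonsingular, so that $a\in A_0$.
By Lemma \ref{lemma:center}, only the pair $(x,\xi)$ contributes to the upper bound in Corollary \ref{cor:bounds}.
The term $y=1$ equals $1$.
It remains to show that $\nu'=y^{-1}(\nu)$ is not in $\Sigma_x$, for $y$ and $\nu$ as above.

Suppose that $\nu'\in\Sigma_x$.
Lemma \ref{lemma:distance} gives $|\nu-a|^2-|\nu'-a|^2=\sum_jc_jf_j(a)g_j(\nu')$.
Subtracting this from \eqref{eqn:gain} with $u=a$, we get
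\[
|\nu'-a|^2-|\nu_x-a|^2=\sum_jc_jf_j(a)\bigl(p^2g_j(\xi/p)-g_j(\nu')\bigr).
\]
We have $h_{\nu'}\leq h$ and $h_{\xi/p}\leq1$, so $g_j(\nu')\leq g_j(\xi/p)+h+1$.
As $g_j(\xi/p)\geq1/p$ and $p\geq h+2$,
\[
p^2g_j(\xi/p)-g_j(\nu')\geq p-\tfrac1p-(h+1)>0.
\]
Hence $|\nu'-a|>|\nu_x-a|$, contradicting Lemma \ref{lemma:Sigma}(2).
\end{proof}

\begin{cor}\label{cor:obvious}
If $\lambda\in X_1(T)$ is $(h-1)$-deep in its $p$-alcove, then $F(\lambda)$ occurs in $\ovl{R}_w(\tld{w}_h\cdot\lambda+\eta)$ for every $w\in W$.
The multiplicity is one if the center is connected and either $\lambda$ is $h$-deep or $R_w(\tld{w}_h\cdot\lambda+\eta)$ is irreducible.
\end{cor}
\begin{proof}
Choose $(x,\xi)\in\cP(\lambda)$ and put $u=\tld{w}_hx$.
Define $(s,\mu)$ by
\[
\phi=(u^{(p)})^{-1}\,t_{\tld{w}_h\cdot\lambda+\eta}\,w\pi\,u.
\]
Then $R_s(\mu)=R_w(\tld{w}_h\cdot\lambda+\eta)$, and $\phi(\nu_x)=\xi$ because $u(\nu_x)=0$.
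By Lemma \ref{lemma:Sigma}(1), $h_{\phi(v)-\xi}\leq h$ for all $v\in\ovl{A}_0$.
So $\phi(\ovl{A}_0)\subset p\ovl{A}_0$, and $(s,\mu)$ is minimal.
If $\lambda$ is $h$-deep, then $\phi(\ovl{A}_0)\subset pA_0$, and $(s,\mu)$ is nonsingular by Lemma \ref{lemma:minimal}(2).
Now apply Theorem \ref{thm:obvious2}.
\end{proof}

\end{document}
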